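\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\G{\bm{G}}
\def\dd{\bm{d}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\eps{\varepsilon}

\title{Sharp Moments of Every Real Order for the\\ Parabolic Anderson Model on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the parabolic Anderson model on an arbitrary closed Riemannian manifold, started from a finite measure. Under Dalang's condition, we show that the moment of every real order $p$ is bounded above and below by constant multiples of $J_0(t,x)^pe^{\gamma(p)t}$, where $J_0$ solves the heat equation. The constants are uniform in time, space and the initial measure, and every nonzero noise makes the solution fully intermittent. Under a slightly stronger condition, satisfied by the whole admissible range of the intrinsic noises of Chen and Ouyang, $\gamma$ is real analytic with $\gamma''>0$, the normalized moments converge exponentially fast, and $\log u$ satisfies a central limit theorem and a large deviation principle. For the intrinsic noises we also find the exact behavior of $\gamma$ for weak noise and for large $p$.
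\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected compact Riemannian manifold $M$ without boundary, of dimension $d\ge1$, and let $\Delta=\mathrm{div}\,\mathrm{grad}$. The parabolic Anderson model (PAM) on $M$ is the equation
\begin{equation}\label{PAM}
\partial_tu=\tfrac12\Delta u+\beta u\,\dot W,\qquad u(0,\cdot)=\mu .
\end{equation}
Here $\beta>0$, the initial condition $\mu$ is a nonzero finite nonnegative measure, and $W$ is a Gaussian noise which is white in time and has spatial covariance $\G$. With $P_t(x,y)$ the kernel of $e^{t\Delta/2}$, we read \eqref{PAM} as the It\^o--Walsh equation \cite{Wal86}
\begin{equation}\label{mild}
u(t,x)=J_0(t,x)+\beta\int_0^t\!\!\int_MP_{t-s}(x,z)u(s,z)W(dz,ds),\qquad J_0(t,x)=\int_MP_t(x,y)\mu(dy).
\end{equation}
The growth of the solution is measured by the exponents $\gamma(p)=\lim_{t\to\infty} t^{-1}\log\E[u(t,x)^p]$. One speaks of full intermittency when $\gamma(p)/p$ is strictly increasing for $p\ge1$ \cite{CM94}. Negative values of $p$ govern the lower deviations of the polymer free energy $\log u$.

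On $\R^d$, the admissible homogeneous covariances were identified by Dalang \cite{Dal99}, and measure-valued data were treated in \cite{CD15,CK19,Hua17}. The flat torus was studied in \cite{COV23}. Chen and Ouyang \cite{CO25} considered the noise $W_{\alpha,\rho}$ on $M$ whose covariance operator is $(-\Delta)^{-\alpha}$ on functions of mean zero and $\rho\ge0$ on constants. For $\alpha>(d-2)/2$ and non-positive sectional curvature, they obtained a solution with $\|u(t,x)\|_p\le CJ_0(t,x)e^{\theta t}$ for $p\ge2$. They also showed that the second moment grows exponentially if $\rho>0$ and $\mu$ has a density bounded above and below. Chen, Neel and Ouyang \cite{CNO26} removed the curvature assumption. For $\rho>0$ and $p\ge2$, they proved $\liminf t^{-1}\log\E[u(t,x)^p]>0$ for measure-valued data.

These results leave three gaps. The upper and lower rates are not shown to agree. Moments of order below two are not treated. Finally, the lower bounds need $\rho>0$. The rate $\beta^2\rho/m_0$ found in \cite{CO25}, where $m_0$ is the volume, comes entirely from the spatially constant mode of the noise, which does not affect the shape of the solution.

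We close all three gaps, for general covariances which may change sign and need not have any symmetry (see Section \ref{sec:noise}). Put
\[
k(s)=\sup_{x,x'\in M}\iint_{M^2}P_s(x,z)P_s(x',z')\,|\G|(dz,dz').
\]
We use Dalang's condition and its strengthened form:
\begin{align}
&\int_0^1k(s)\,ds<\infty,\tag{D}\label{D}\\
&k(s)\le Cs^{-\kappa}\ \text{ on }(0,1],\text{ for some }\kappa\in[0,1).\tag{D+}\label{Dp}
\end{align}
For $W_{\alpha,\rho}$, both hold when $\alpha>(d-2)/2$, and otherwise there is no solution (Proposition \ref{prop:intrinsic}). Our main theorem therefore applies in full to every admissible $W_{\alpha,\rho}$, including $\rho=0$.

\begin{theorem}\label{thm:main}
Let $\G\neq0$ satisfy \eqref{D}. For every $\mu$, equation \eqref{PAM} has a unique mild solution, and $u(t,x)>0$ a.s. There is a convex function $\gamma:\R\to\R$, independent of $\mu$, with the following properties.

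(1) For each $p_0>0$ there is $C\ge1$ such that, for all $p\in[-p_0,p_0]$, $t>0$, $x\in M$ and all $\mu$,
\[
C^{-|p|}J_0(t,x)^pe^{\gamma(p)t}\le\E[u(t,x)^p]\le C^{|p|}J_0(t,x)^pe^{\gamma(p)t}.
\]

(2) The function $\gamma$ vanishes at $0$ and $1$, is negative on $(0,1)$, and is positive outside $[0,1]$. In particular $\gamma(p)/p$ is strictly increasing on $[1,\infty)$.

\noindent If \eqref{Dp} holds, then moreover:

(3) $\gamma$ is real analytic and $\gamma''(p)>0$ for every $p\in\R$.

(4) For each $p\in\R$ there are $c>0$ and a function $\psi_p$ on probability measures, bounded away from $0$ and $\infty$, such that
\[
\E[u(t,x)^p]=\psi_p(\mu)\,\psi_p(\delta_x)\,e^{\gamma(p)t}\big(1+O(e^{-ct})\big)\qquad\text{as }t\to\infty,
\]
uniformly in $x$ and in the probability measure $\mu$.
\end{theorem}

\begin{corollary}\label{cor:limit}
Let $\G\ne0$ satisfy \eqref{Dp}, and fix $\mu$ and $x$. Then $\gamma'(0)<0$, and $t^{-1/2}(\log u(t,x)-\gamma'(0)t)$ converges in law to a centered Gaussian of variance $\gamma''(0)>0$. The variables $t^{-1}\log u(t,x)$ satisfy a large deviation principle on $\R$ with speed $t$ and good rate function $a\mapsto\sup_{p\in\R}\{pa-\gamma(p)\}$.
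\end{corollary}

A question behind \cite{CO25} is how the geometry of $M$ affects the solution. Our second theorem answers it for $\gamma$ in two regimes. Weak noise sees a global spectral invariant, while high moments see only the dimension of $M$. Let $\zeta_M(s)=\sum_{n\ge1}\lambda_n^{-s}$, where the $\lambda_n$ are the positive eigenvalues of $-\Delta$.

\begin{theorem}\label{thm:geom}
Let $W=W_{\alpha,\rho}$ with $\alpha,\rho\ge0$ and $\alpha>(d-2)/2$.

(1) For every $p\in\R$, as $\beta\downarrow0$,
\[
\gamma(p)=\frac{p(p-1)}2\left(\frac{\rho}{m_0}\beta^2+\frac{\zeta_M(2\alpha+1)}{m_0^2}\beta^4+o(\beta^4)\right).
\]

(2) Suppose also that $0<\alpha<d/2$, and put $\sigma=d-2\alpha$. For every $\beta>0$,
\[
\lim_{p\to\infty}p^{-\frac{4-\sigma}{2-\sigma}}\gamma(p)=\frac{2-\sigma}{2\sigma}\left(\frac{\sigma\cS\beta^2}{2}\right)^{\frac2{2-\sigma}},
\]
where
\[
\cS=\frac{\Gamma(\sigma/2)}{4^\alpha\pi^{d/2}\Gamma(\alpha)}\ \sup_{0\ne g\in C_c^\infty(\R^d)}\frac{\iint g(x)^2g(y)^2|x-y|^{-\sigma}dx\,dy}{\|\nabla g\|_{L^2}^\sigma\|g\|_{L^2}^{4-\sigma}}.
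\]
\end{theorem}

For $W_{\alpha,\rho}$, existence, uniqueness and an upper bound with some rate for $p\ge2$ are due to \cite{CO25,CNO26}. Two other lines of work are close to ours. On unbounded spaces with sub-Gaussian heat kernels, Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK26} proved full intermittency for bounded data and Riesz or white noise. They showed that $\gamma(p)$ exists for $p\ge1$, and determined it up to constant factors for $p\ge2$. On flat tori, with a smooth homogeneous covariance or one-dimensional white noise, Gu and Komorowski proved the central limit theorem and studied $\gamma'(0)$ for small $\beta$ \cite{GK21,GK22,GK24}. For white noise on a circle, Brunet and Derrida \cite{BD00} computed expansions of $\gamma(p)$ by the replica Bethe ansatz. The variational constant in Theorem \ref{thm:geom}(2) is known from high moment asymptotics on $\R^d$ \cite{Che16}.

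The proof has two main ingredients. The first concerns the Brownian bridge density
\[
P_{t,y,x}(s,z)=\frac{P_s(y,z)P_{t-s}(z,x)}{P_t(y,x)}.
\]
As explained in \cite{COV23,CO25}, one must integrate the covariance against two such densities. In \cite{CO25,CNO26} the heat kernel is replaced by explicit majorants, which are then analyzed along geodesics. For a lower bound proportional to $J_0$ we need to control the bridge itself. The Li--Yau inequality shows that its density is dominated by a constant times its own heat regularization. This argument makes no reference to the cut locus.

The second ingredient is a spectral gap for the operator which advances the $p$-th moment by one unit of time. Such operators are classical for products of random matrices \cite{LP82,BDGM14}, and projective contraction was used for the KPZ equation in \cite{Ros22}. We find an invariant cone, in the spirit of \cite{Bir57,Liv95}, which works in infinite dimension and for every real $p$. We do not know whether parts (3) and (4) of Theorem \ref{thm:main} remain true under \eqref{D} alone.

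Section \ref{sec:noise} describes the noise, and Section \ref{sec:bridge} contains the bridge estimate. In Section \ref{sec:wp} we construct the solution and bound its negative moments. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:match}. Parts (3) and (4), together with Corollary \ref{cor:limit}, are proved in Section \ref{sec:gap}. Section \ref{sec:geom} proves Theorem \ref{thm:geom}.

\medskip
The following notation is used throughout.
\begin{itemize}
\item $m(dx)=dx$ is the volume measure, $m_0=m(M)$, and $\dd$ is the distance.
\item $|\mu|=\mu(M)$. A nonnegative function $g$ is identified with the measure $g\,dx$.
\item $\|X\|_p=(\E|X|^p)^{1/p}$ for every real $p\ne0$. This is nondecreasing in $p$.
\item $C$ and $c$ are positive constants whose values may vary, and $a\asymp b$ means $cb\le a\le Cb$. For example, $P_t(x,y)\asymp1$ for $t\ge1$.
\end{itemize}

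\section{Colored Noise and Dalang's Condition}\label{sec:noise}

By a \emph{covariance} we mean a finite symmetric signed measure $\G$ on $M^2$ for which
\[
\langle\varphi,\psi\rangle_\cH=\iint\varphi(z)\psi(z')\G(dz,dz')
\]
is nonnegative definite on $C(M)$. Let $\cH$ be the associated Hilbert space, and let $|\G|$ be the total variation measure. Since $\|\varphi\|_\cH^2\le\iint\varphi(z)^2|\G|(dz,dz')$, any Borel function with finite right-hand side defines an element of $\cH$. The function $k$ is finite and, by the semigroup property, nonincreasing.

The noise $W$ is the isonormal process on $L^2(\R_+;\cH)$, with its completed natural filtration. For predictable $\Phi$ and $q\ge2$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{BDG}
\Big\|\iint\Phi\,dW\Big\|_q^2\le C_q\int ds\iint\|\Phi(s,z)\|_q\|\Phi(s,z')\|_q\,|\G|(dz,dz').
\end{equation}
We also use the smoothed noise $W^\eps(\varphi)=W(P_\eps\varphi)$. Its covariance $\G^\eps=(P_\eps\otimes P_\eps)\G$ is a smooth function, and its function $k$ is at most $k(\cdot+\eps)\le k$.

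\begin{definition}\label{def:mild}
A mild solution is an adapted, jointly measurable field $u$ such that, for all $t>0$ and $x\in M$,
\[
\sup_z\|u(t,z)\|_2<\infty,\qquad \E\int_0^t\|P_{t-s}(x,\cdot)u(s,\cdot)\|_\cH^2\,ds<\infty,
\]
and \eqref{mild} holds a.s.
\end{definition}

Let $\phi_n$ be orthonormal eigenfunctions, $-\Delta\phi_n=\lambda_n\phi_n$. The noise $W_{\alpha,\rho}$ of \cite{CO25} has covariance $\G_{\alpha,\rho}=\rho/m_0+\sum_{n\ge1}\lambda_n^{-\alpha}\phi_n\otimes\phi_n$. For $\alpha>0$ this is the function
\begin{equation}\label{Galpha}
\G_{\alpha,\rho}(x,y)=\frac\rho{m_0}+\frac1{2^\alpha\Gamma(\alpha)}\int_0^\infty r^{\alpha-1}\Big(P_r(x,y)-\frac1{m_0}\Big)dr .
\end{equation}

\begin{proposition}\label{prop:intrinsic}
Let $\alpha,\rho\ge0$. If $\alpha>(d-2)/2$, then $\G_{\alpha,\rho}$ satisfies \eqref{Dp}. If $\alpha\le(d-2)/2$, then \eqref{PAM} has no mild solution, whatever $\mu$ is.
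\end{proposition}

\begin{proof}
Recall that $P_r\le Cr^{-d/2}$ and $P_r(x,x)\ge cr^{-d/2}$ for bounded $r$. For $\alpha>0$ and $s\le1$, \eqref{Galpha} gives
\[
k(s)\le C+C\int_0^1r^{\alpha-1}(r+2s)^{-d/2}dr\le C_\kappa s^{-\kappa}\qquad\text{for any }\kappa>(d/2-\alpha)_+ .
\]
For $\alpha=0$, the covariance is the diagonal measure plus a constant, so $k(s)\le Cs^{-d/2}$. This proves the first claim.

Suppose a solution exists. Its mean is $J_0$, so Jensen's inequality gives $\int_0^{1}\|f_r\|_\cH^2dr<\infty$ for $f_r=P_r(x,\cdot)J_0(2-r,\cdot)$. Since $\int f_r=J_0(2,x)$, the same holds for the norm of the Sobolev space $H^{-\alpha}$. Multiplication by $1/J_0(2-r,\cdot)$ is bounded on $H^{-\alpha}$, uniformly in $r\le1$. Hence
\[
\|P_r(x,\cdot)\|_{H^{-\alpha}}^2=\sum_{n\ge0}(1+\lambda_n)^{-\alpha}e^{-\lambda_nr}\phi_n(x)^2\ge cr^\alpha P_{4r}(x,x)\ge cr^{\alpha-d/2}
\]
is integrable on $(0,1)$. This forces $\alpha>(d-2)/2$.
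\end{proof}

From now on \eqref{D} is assumed.

\section{The Brownian Bridge and the Operator $\cI$}\label{sec:bridge}

\subsection{Upper bound for the bridge density}

The next lemma is known; see \cite{Ham93,Zha21} for stronger statements. We derive it from two standard estimates.

\begin{lemma}\label{lem:LY}
There is $\Lambda=\Lambda(M)$ such that $\Delta_z\log P_t(x,z)\ge-\Lambda/(t\wedge1)$ for all $t>0$ and $x,z\in M$.
\end{lemma}

\begin{proof}
Let $\mathrm{Ric}\ge-K$ with $K\ge0$, and let $v=P_t(x,\cdot)$. The Li--Yau inequality \cite{LY86} gives, for every $a>1$,
\[
|\nabla\log v|^2-a\frac{\Delta v}{v}\le da^2\Big(\frac1t+\frac K{a-1}\Big).
\]
Take $t\le1$ and $a=1+t$. Since $\Delta v/v=\Delta\log v+|\nabla\log v|^2$, we obtain
\[
-(1+t)\Delta\log v\le t|\nabla\log v|^2+C/t .
\]
By \cite[Theorem 5.5.3]{Hsu02}, $|\nabla\log v|\le C(t^{-1/2}+\dd(x,\cdot)/t)$ for $t\le1$. This is at most $C/t$, because $M$ has finite diameter. The lemma follows for $t\le1$.

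For $t>1$, $v$ is an average of the functions $P_1(y,\cdot)$. It is therefore bounded below and bounded in $C^2$, uniformly in $t$ and $x$.
\end{proof}

\begin{theorem}\label{thm:bridge}
Let $0<s<t$, $\tau=s\wedge(t-s)\wedge1$ and $b=P_{t,y,x}(s,\cdot)$. Then $b\le e^\Lambda P_\tau b$. Consequently, for all $x,y,x',y'\in M$,
\begin{equation}\label{bridge}
\iint P_{t,y,x}(s,z)P_{t,y',x'}(s,z')\,|\G|(dz,dz')\le e^{2\Lambda}k(\tau).
\end{equation}
\end{theorem}

\begin{proof}
Applying Lemma \ref{lem:LY} to both factors of $b$ gives $\Delta b\ge b\,\Delta\log b\ge-2\Lambda b/\tau$. Since $P_r$ preserves positivity,
\[
\partial_rP_rb=\tfrac12P_r\Delta b\ge-\frac\Lambda\tau P_rb .
\]
Integrating over $r\in[0,\tau]$ yields $P_\tau b\ge e^{-\Lambda}b$. As $b$ is a probability density, $P_\tau b$ is an average of heat kernels at time $\tau$, and \eqref{bridge} follows from the definition of $k$.
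\end{proof}

\subsection{Upper bound for $\cI$}

Following Huang \cite{Hua17}, we normalize by $J_0$. For $q\ge2$ and $\theta>0$, let $\mathcal X_{q,\theta}$ be the Banach space of adapted, $L^q(\Omega)$-continuous fields on $(0,\infty)\times M$ with
\[
\|v\|_{q,\theta}=\sup_{t,x}\frac{e^{-\theta t}\|v(t,x)\|_q}{J_0(t,x)}<\infty .
\]
We always take predictable versions of such fields. Define
\[
\cI v(t,x)=\beta\int_0^t\!\!\int_MP_{t-s}(x,z)v(s,z)W(dz,ds).
\]

\begin{lemma}\label{lem:I}
There is $C=C(M,q)$ such that $\cI$ acts on $\mathcal X_{q,\theta}$ with
\begin{equation}\label{Inorm}
\|\cI\|^2\le C\beta^2\int_0^\infty e^{-2\theta s}k(s\wedge1)\,ds .
\end{equation}
The contribution to $\cI v(t,x)$ of any time interval of length $\delta\le1$ has $L^q$ norm at most
\begin{equation}\label{Ishort}
C\beta\|v\|_{q,\theta}\,e^{\theta t}J_0(t,x)\Big(\int_0^\delta k(s)\,ds\Big)^{1/2}.
\end{equation}
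\end{lemma}

\begin{proof}
The function $P_{t-s}(x,\cdot)J_0(s,\cdot)/J_0(t,x)$ is the average of $P_{t,y,x}(s,\cdot)$ against the probability measure $P_t(y,x)\mu(dy)/J_0(t,x)$. By \eqref{BDG} and \eqref{bridge}, the contribution of an interval $I\subset[0,t]$ has squared $L^q$ norm at most
\[
C\beta^2\|v\|_{q,\theta}^2\,e^{2\theta t}J_0(t,x)^2\int_Ie^{-2\theta(t-s)}k\big(s\wedge(t-s)\wedge1\big)ds .
\]
Both bounds follow by splitting at $t/2$, using $t-s\ge s\wedge(t-s)$ and the monotonicity of $k$.

It remains to check continuity at a point $(t_0,x_0)$. The contribution of $[\delta,t_0-\delta]$ is $L^q$-continuous near that point, because the heat kernel is smooth there and $|\G|$ is finite. The rest is uniformly small by \eqref{Ishort}.
\end{proof}

\section{Well-Posedness and Negative Moments}\label{sec:wp}

\begin{proposition}\label{prop:wp}
The series $u=\sum_{n\ge0}\cI^nJ_0$ is the unique mild solution. For each $q\ge2$ it is $L^q$-continuous and satisfies
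\begin{equation}\label{crude}
\|u(t,x)\|_q\le2J_0(t,x)e^{\theta t},
\end{equation}
with $\theta$ independent of $\mu$. The solutions $u^\eps$ driven by $W^\eps$ satisfy the same bound, and $\sup_x\|u^\eps(t,x)-u(t,x)\|_q\to0$ for each $t>0$.
\end{proposition}

\begin{proof}
By \eqref{D}, we can choose $\theta$ so that the right side of \eqref{Inorm} is at most $1/4$. The series then converges, solves \eqref{mild} and satisfies \eqref{crude}. The same $\theta$ works for $W^\eps$.

The difference $v$ of two solutions has mean zero and satisfies $v=\cI v$. The component of an It\^o integral in the $(n+1)$-th Wiener chaos is the integral of the $n$-th component of its integrand. By induction all components of $v$ vanish, which proves uniqueness.

Let $v_n=\cI^nJ_0$, and define $v_n^\eps$ likewise. It suffices to prove by induction that $\sup_x\|v^\eps_n(t,x)-v_n(t,x)\|_q\to0$ for each $t$. The variable $v_{n+1}^\eps(t,x)$ is the integral of $\beta P_\eps[P_{t-s}(x,\cdot)v_n^\eps(s,\cdot)](z)$ against $W$. By \eqref{Ishort}, the times outside $[\delta,t-\delta]$ contribute little, uniformly in $\eps$ and $x$. On $[\delta,t-\delta]$ the integrand is bounded in $L^q$. For each such $s$ it converges in $L^q$, uniformly in $(x,z)$, by the induction hypothesis and the uniform $L^q$-continuity of $v_n(s,\cdot)$. Now apply \eqref{BDG} and dominated convergence.
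\end{proof}

Let $Z_{s,t}(y,x)$ be the value at $(t,x)$ of the solution started from $\delta_y$ at time $s$, and write $Z_t=Z_{0,t}$. The field $Z_{s,t}$ depends only on the noise in $[s,t]$ and has the law of $Z_{t-s}$. For the smoothed noise we have the Feynman--Kac formula
\begin{equation}\label{FK}
Z^\eps_t(y,x)=P_t(y,x)\,\mathbf E\exp\Big(W(h_B)-\tfrac12\|h_B\|_{L^2(\R_+;\cH)}^2\Big),\qquad h_B(s,\cdot)=\beta\mathbf 1_{[0,t]}(s)P_\eps(B_s,\cdot),
\end{equation}
where $\mathbf E$ averages over the Brownian bridge $B$ from $y$ to $x$ in time $t$. Indeed, the norm of $h_B$ is bounded. It\^o's formula for the exponential martingale and the Markov property of $B$ show that the right side solves \eqref{mild} for $W^\eps$. By uniqueness, its integral against $\mu(dy)$ is $u^\eps$.

\begin{lemma}\label{lem:Z}
(i) The fields $(Z_t(y,x))_{x,y}$ and $(Z_t(x,y))_{x,y}$ have the same law.

(ii) If $\dd(x,x'),\dd(y,y')\le r\le(t\wedge1)/2$, then
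\[
\|Z_t(y,x)-Z_t(y',x')\|_q^2\le C_{t,q}\Big(r+\int_0^rk(s)\,ds\Big).
\]

(iii) Almost surely, $u(t,x)=\int Z_t(y,x)\mu(dy)$, and $Z_{r,t}(y,x)=\int Z_{r,s}(y,z)Z_{s,t}(z,x)\,dz$ for $r<s<t$.
\end{lemma}

\begin{proof}
For (i), reverse time in both the bridge and the noise in \eqref{FK}, and let $\eps\to0$.

For (ii), by (i) we may take $y=y'$. By the stochastic Fubini theorem, $Z_t(y,x)$ equals $\int P_r(x,z)Z_{t-r}(y,z)dz$ plus the stochastic integral over $[t-r,t]$. The latter is bounded by \eqref{Ishort}. For the former, use \eqref{crude} and the standard bound $\int|P_r(x,z)-P_r(x',z)|dz\le Cr^{-1/2}\dd(x,x')$.

By (ii), the fields $Z_{s,t}$ have jointly measurable versions, which we use from now on. The identities in (iii) hold for $W^\eps$ by \eqref{FK}. They pass to the limit by Proposition \ref{prop:wp} and dominated convergence.
\end{proof}

The next proof uses Talagrand's convexity argument, which was applied to polymers and stochastic heat equations in \cite{CH02,MF14,HL22}. Theorem \ref{thm:bridge} makes it uniform in the endpoints and down to $t=0$.

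\begin{lemma}\label{lem:neg}
Let $R_t(y,x)=Z_t(y,x)/P_t(y,x)$, and define $R_t^\eps$ likewise. Suppose that, with $\beta$ replaced by $\sqrt2\beta$, we have $\E[R^\eps_t(y,x)^2]\le K$ for all $\eps$. Then $R_t(y,x)>0$ a.s., and
\[
\E[R_t(y,x)^{-q}]\le 2^{q+3}Ke^{36q^2K^2}\qquad\text{for all }q>0 .
\]
In particular, $\sup_{t\le T}\sup_{x,y}\E[R_t(y,x)^q]<\infty$ for all $T>0$ and $q\in\R$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis of $L^2(\R_+;\cH)$. Let $\xi,a_B\in\R^N$ be the first $N$ coordinates of $W$ and $h_B$. Then $\xi$ is a standard Gaussian vector, and
\[
F(\xi):=\E[R_t^\eps(y,x)\mid\xi]=\mathbf E\,e^{\xi\cdot a_B-|a_B|^2/2}
\]
is smooth and log-convex, with mean one. Let $X=a_B\cdot a_{B'}$ for two independent bridges. Then $\E F^2=\mathbf Ee^X$ and $\E|\nabla F|^2=\mathbf E[Xe^X]$. The quantity $\mathbf Ee^{2X}$ is the value of $\E F^2$ at coupling $\sqrt2\beta$, so it lies in $[1,K]$. Hence $\E F^2\le K$ and $\E|\nabla F|^2\le K$.

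By the Paley--Zygmund and Markov inequalities, the set $\mathcal A=\{F\ge\frac12,\ |\nabla F|\le3K\}$ has Gaussian measure at least $\frac1{4K}-\frac1{9K}\ge\frac1{8K}$. Convexity of $\log F$ gives
\[
\log F(\xi)\ge-\log2-6K\,\mathrm{dist}(\xi,\mathcal A).
\]
We use Gaussian concentration in the form $\E\exp(\mathrm{dist}(\xi,\mathcal A)^2/4)\le1/\P(\xi\in\mathcal A)$ \cite{Mau91}. Since $6qKr\le36q^2K^2+r^2/4$, it gives the stated bound for $\E F^{-q}$. Let $N\to\infty$ and then $\eps\to0$, using Fatou's lemma. The last assertion follows from \eqref{crude}, applied at couplings $\beta$ and $\sqrt2\beta$.
\end{proof}

\section{Matching Moment Upper and Lower Bounds}\label{sec:match}

For nonzero finite nonnegative measures $\mu,\nu$, write
\[
Z_t(\mu,\nu)=\iint Z_t(y,x)\mu(dy)\nu(dx),
\]
and define $P_t(\mu,\nu)$ likewise. Thus $u(t,x)=Z_t(\mu,\delta_x)$, and Theorem \ref{thm:main}(1) is a case of the following statement. Comparisons of moments through the flow, for $p\ge1$ and at the exponential scale, are used in \cite{BCCK26}, following \cite{BCL23}.

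\begin{theorem}\label{thm:match}
There is a function $\gamma$ such that, for every $p_0\ge2$,
\[
\|Z_t(\mu,\nu)\|_p\asymp P_t(\mu,\nu)\,e^{t\gamma(p)/p}
\]
uniformly in $0<|p|\le p_0$, $t>0$, $\mu$ and $\nu$. The constants depend only on $M$, $\beta$, $p_0$ and an upper bound for $k$ satisfying \eqref{D}.
\end{theorem}

\begin{proof}
\emph{Step 1: Bounded times.} The ratio $X=Z_t(\mu,\nu)/P_t(\mu,\nu)$ is an average of the variables $R_t(y,x)$. For $t\le2$, Jensen's inequality and Lemma \ref{lem:neg} give $\E X^{\pm p_0}\le C$. Since $\|X\|_{-p_0}\le\|X\|_p\le\|X\|_{p_0}$,
\begin{equation}\label{short}
\|Z_t(\mu,\nu)\|_p\asymp P_t(\mu,\nu),\qquad t\le2 .
\end{equation}

\emph{Step 2: Removing the endpoints.} Let $t>1$. By Lemma \ref{lem:Z}(iii), $Z_t(\mu,\nu)=Z_1(\mu,\nu')$, where $\nu'=Z_{1,t}(\cdot,\nu)$ is independent of $Z_1$. Condition on $\nu'$ and apply \eqref{short}. Since $P_1\asymp1$,
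\[
\|Z_t(\mu,\nu)\|_p\asymp|\mu|\,\big\||\nu'|\big\|_p\asymp|\mu|\,\|Z_t(m,\nu)\|_p .
\]
By Lemma \ref{lem:Z}(i), we can do the same in the second variable. Setting $a(t)=\|Z_t(m,m)\|_p$, and using \eqref{short} at $t=1$, we get
\begin{equation}\label{long}
\|Z_t(\mu,\nu)\|_p\asymp|\mu||\nu|\,a(t),\qquad t\ge1 .
\end{equation}

\emph{Step 3: The exponent.} Let $s,t\ge1$. We have $Z_{s+t}(m,m)=Z_{s,s+t}(\mu',m)$, where $\mu'=Z_s(m,\cdot)$ has mass $Z_s(m,m)$. Conditioning on $\mu'$ and using \eqref{long} gives $a(s+t)\asymp a(s)a(t)$. Thus, on $[1,\infty)$, the function $\log a+C$ is subadditive and $\log a-C$ is superadditive. Both are bounded on $[1,2]$, and hence locally bounded. By Fekete's lemma, $t^{-1}\log a(t)$ has a finite limit $\gamma(p)/p$, and
\[
|\log a(t)-t\gamma(p)/p|\le C,\qquad t\ge1 .
\]
Taking $t=1$ shows that $|\gamma(p)/p|\le C$. The theorem now follows from \eqref{short} and \eqref{long}.
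\end{proof}

Set $\gamma(0)=0$. H\"older's inequality shows that $\gamma$ is convex, and $\E u=J_0$ gives $\gamma(1)=0$. Integrating \eqref{mild} in $x$ shows that the total mass is a martingale:
\begin{equation}\label{mass}
U^\mu_t:=Z_t(\mu,m)=|\mu|+\beta\int_0^t\!\!\int_Mu(s,z)W(dz,ds).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\mu$ be a probability measure. We first show that $U_1^\mu$ is not a.s.\ constant. Since $\G\ne0$, some $\varphi\in C(M)$ has $\|\varphi\|_\cH>0$. The signed measure $g(dz)=\int_{z'\in M}\varphi(z')\G(dz,dz')$ is then nonzero.

If $U_1^\mu$ were constant, \eqref{mass} would give $\E\int_0^1\|u(s,\cdot)\|_\cH^2ds=0$. By $L^2$-continuity, $\int u(s,x)g(dx)=0$ a.s.\ for every $s\in(0,1]$. Take the covariance of this variable with $W(\mathbf 1_{[0,r]}\varphi)$ for $r<s$, and differentiate in $r$. This gives $\int J_0(r,z)\,P_{s-r}g(z)\,g(dz)=0$. In particular,
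\[
\int J_0(r,z)\,P_{1/2}g(z)\,g(dz)=0,\qquad0<r<\tfrac12 .
\]
The left side is real analytic in $r>0$, so it vanishes for all $r$. Letting $r\to\infty$ gives $\|P_{1/4}g\|_{L^2}^2=0$. Hence $g=0$, a contradiction.

By the strict Jensen inequality, $\E[(U_1^\mu)^p]>1$ for $p\notin[0,1]$. Lemma \ref{lem:Z}(ii) shows that $\mu\mapsto U_1^\mu$ is continuous from the weak topology to $L^2$. With the uniform integrability supplied by \eqref{short}, it follows that $\mu\mapsto\E[(U_1^\mu)^p]$ is continuous. Its minimum over the compact set of probability measures is therefore some $\lambda>1$. Conditioning at integer times gives $\E[(U_n^\mu)^p]\ge\lambda^n$, so $\gamma(p)>0$. For $p\in(0,1)$, the same argument with the maximum gives $\gamma(p)<0$.

Finally, for $1\le p<q$, convexity gives $\gamma(p)\le\frac{p-1}{q-1}\gamma(q)<\frac pq\gamma(q)$.
\end{proof}

\section{Exact Asymptotics assuming (D+)}\label{sec:gap}

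Throughout this section $\G\ne0$ satisfies \eqref{Dp}.

\subsection{Preparation: the transfer operator and an invariant cone}

\begin{lemma}\label{lem:A}
The field $Z_1$ has a continuous version. There is a random variable $A\ge1$, with all moments finite, such that $A^{-1}\le Z_1\le A$ on $M^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Z}(ii), $Z_1$ is H\"older continuous of order $(1-\kappa)/2$ with values in every $L^q(\Omega)$. By Lemma \ref{lem:neg} and H\"older's inequality, so is $1/Z_1$. Kolmogorov's criterion gives continuous versions of both fields, whose suprema have all moments. Their product is $1$ on a countable dense set, and hence everywhere. Take $A$ to be the larger supremum.
\end{proof}

For real $h\in C(M)$, define
\[
Q(h)=\log\int e^{h(y)}Z_1(y,\cdot)\,dy .
\]
Let $Q_n$ be the composition of the independent copies of $Q$ built from $Z_{0,1},\dots,Z_{n-1,n}$, and let $S_n(h)=\log(|e^{Q_n(h)}|/|e^h|)$. For constants $c$ we have $Q(h+c)=Q(h)+c$. Lemma \ref{lem:A} gives
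\begin{equation}\label{Qbound}
\big\|Q(h)-\log|e^h|\big\|_\infty\le\log A,\qquad|S_n(h)-S_n(0)|\le2\log A .
\end{equation}

The derivative of $Q$ at $h$ is the Markov kernel $e^{h(y)-Q(h)(x)}Z_1(y,x)\,dy$. It dominates $A^{-2}$ times the probability measure $e^h/|e^h|$, which does not depend on $x$. Integrating along the segment from $h$ to $h+v$, we obtain a constant $c$ and a function $w$ such that
\begin{equation}\label{split}
Q(h+v)-Q(h)=c+w,\qquad|c|\le A^{-2}\|v\|_\infty,\qquad\|w\|_\infty\le(1-A^{-2})\|v\|_\infty .
\end{equation}

Let $\cB$ be the space of bounded Lipschitz functions $f:C(M)\to\mathbb C$ with $f(h+c)=f(h)$ for all constants $c$. It is a Banach algebra under $\|f\|=\sup|f|+\mathrm{Lip}(f)$. For $z\in\mathbb C$, define
\[
T_zf(h)=\E\big[e^{zS_1(h)}f(Q(h))\big],\qquad\text{so that}\qquad T_z^nf(h)=\E\big[e^{zS_n(h)}f(Q_n(h))\big].
\]
By \eqref{Qbound} and \eqref{split}, $\|f\circ Q\|\le\|f\|$ and $\|S_1\|\le C+\log A$. Expanding the exponential shows that $z\mapsto T_z$ is an entire family of bounded operators on $\cB$.

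Fix $p\in\R$ and put $L=|p|+1$. For real $f\in\cB$, let $\hat f(h)=|e^h|^pf(h)$. Then
\[
\hat f(h+c)=e^{pc}\hat f(h),\qquad\widehat{T_pf}(h)=\E\,\hat f(Q(h)).
\]
Write $|\nabla F|(h)=\limsup_{v\to0}|F(h+v)-F(h)|/\|v\|_\infty$ for the local slope, and define
\[
\cK=\{f\in\cB\text{ real}:\ |\nabla\hat f|\le L\hat f\ \text{ everywhere}\}.
\]
This is a convex cone of nonnegative functions. It contains $1$, since $|\nabla\hat1|\le|p|\hat1$. We write $f\preceq g$ when $g-f\in\cK$.

The product rule shows that $|\nabla\hat f|/\hat1$ and $|\nabla f|$ differ by at most $|p||f|$. Hence the order and the norm control each other:
\begin{equation}\label{order}
-2L\|f\|\preceq f\preceq2L\|f\|,\qquad\text{and}\qquad-g\preceq f\preceq g\ \Longrightarrow\ \|f\|\le2L\sup g .
\end{equation}
For the second statement, write $2f=(g+f)-(g-f)$ to get $|f|\le g$ and $|\nabla\hat f|\le L\hat g$.

\begin{lemma}\label{lem:cone}
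There are $0<a<b$ such that $af(0)\preceq T_pf\preceq bf(0)$ for all $f\in\cK$.
\end{lemma}

\begin{proof}
Gronwall's lemma along segments gives $\hat f(h+w)\le e^{L\|w\|_\infty}\hat f(h)$ for all $h$ and $w$. With \eqref{Qbound}, this yields
\[
A^{-L}\hat f(0)\hat1(h)\le\hat f(Q(h))\le A^L\hat f(0)\hat1(h).
\]
In \eqref{split} we have $|p||c|+L\|w\|_\infty\le(L-A^{-2})\|v\|_\infty$. Therefore
\[
\big|\hat f(Q(h+v))-\hat f(Q(h))\big|\le\big(e^{(L-A^{-2})\|v\|_\infty}-1\big)\hat f(Q(h)).
\]
Take expectations and let $v\to0$. With $F=\widehat{T_pf}$, $c_1=m_0^p\,\E A^{-L-2}$ and $c_2=m_0^p\,\E A^L$, we find
\[
|\nabla F|\le LF-c_1f(0)\hat1,\qquad F\le c_2f(0)\hat1 .
\]
Choose $a=c_1/(2L)$ and $b=2Lc_2$. Then
\begin{align*}
\big|\nabla\big(F-af(0)\hat1\big)\big|&\le LF-(c_1-a|p|)f(0)\hat1\le L\big(F-af(0)\hat1\big),\\
\big|\nabla\big(bf(0)\hat1-F\big)\big|&\le(L-1)bf(0)\hat1+LF\le L\big(bf(0)\hat1-F\big).
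\end{align*}
These are the two required inequalities.
\end{proof}

\begin{theorem}\label{thm:gap}
For each $p\in\R$ there are $r\in(0,1)$, a real $f_p\in\cB$ with $\inf f_p>0$, and a bounded linear functional $\ell$ with $\ell(1)=1$, such that
\[
\big\|e^{-n\gamma(p)}T_p^nf-\ell(f)f_p\big\|\le Cr^n\|f\|\qquad\text{for all }f\in\cB,\ n\ge0 .
\]
\end{theorem}

\begin{proof}
Write $T=T_p$ and $g_n=T^n1$. By Lemma \ref{lem:cone}, $g_n\in\cK$, $g_{n+1}(0)\ge ag_n(0)>0$, and $\sup g_n\le(b/a)\inf g_n$. The same lemma gives
\[
Tg\succeq\frac ab\,\frac{g(0)}{g_n(0)}\,g_{n+1}\qquad\text{for all }g\in\cK .
\]
It suffices to consider real $f$. Suppose that $s\,g_n\preceq T^nf\preceq s'g_n$. Apply the last inequality to $T^nf-sg_n$ and to $s'g_n-T^nf$. Their values at $0$ add up to $(s'-s)g_n(0)$. So the same relation holds at step $n+1$ for a subinterval of $[s,s']$ of length $r(s'-s)$, where $r=1-a/b$.

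Start from the first statement of \eqref{order}, and let $\ell(f)$ be the common point of the resulting nested intervals. The second statement of \eqref{order} gives
\begin{equation}\label{nested}
\|T^nf-\ell(f)g_n\|\le Cr^ng_n(0)\|f\| .
\end{equation}
In particular $\ell(f)=\lim T^nf(0)/g_n(0)$ is linear and bounded, and $\ell(1)=1$.

Now take $f=g_1$ and $\lambda=\ell(g_1)$. Then $g_{n+1}(0)/g_n(0)=\lambda+O(r^n)$. Hence $\lambda\ge a$, and $\lambda^{-n}g_n(0)$ has a positive finite limit. By \eqref{nested} again, $\|\lambda^{-n-1}g_{n+1}-\lambda^{-n}g_n\|\le Cr^n$. Thus $\lambda^{-n}g_n$ converges at rate $r^n$ to some $f_p$ with $\inf f_p>0$. Finally, $g_n(0)=m_0^{-p}\,\E[Z_n(m,m)^p]$, so $\lambda=e^{\gamma(p)}$ by Theorem \ref{thm:match}. Inserting these facts in \eqref{nested} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(3), (4) and Corollary \ref{cor:limit}}

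\emph{Step 1: Analyticity.} By Theorem \ref{thm:gap}, $e^{\gamma(p)}$ is an algebraically simple eigenvalue of $T_p$, and the rest of the spectrum lies in a disc of smaller radius. Such an eigenvalue and its spectral projection depend holomorphically on $z$ near $p$, and the eigenvalue remains dominant \cite[Chapter VII, \S1.3]{Kat76}. Denote them by $\lambda(z)$ and $\Pi_z$. For real $z$, Theorem \ref{thm:gap} identifies $\lambda(z)=e^{\gamma(z)}$ and $\Pi_z1=f_z$. Hence $\gamma$ and $z\mapsto f_z\in\cB$ are real analytic on $\R$.

\medskip\noindent
\emph{Step 2: Positivity of $\gamma''$.} For real $z$, put
\[
Y_z=zS_n(h)-n\gamma(z)+\log f_z(Q_n(h))-\log f_z(h).
\]
The eigenvalue equation says that $\E e^{Y_z}=1$. We may differentiate twice at $z=p$, because $S_n(h)$ has all exponential moments. With the bounded function $\eta=\partial_z^2\log f_z|_{z=p}$, this gives
\[
\E\big[e^{Y_p}(Y_p')^2\big]=n\gamma''(p)+\eta(h)-\E\big[e^{Y_p}\eta(Q_n(h))\big]\le n\gamma''(p)+\eta(h)-\inf\eta .
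\]
Suppose $\gamma''(p)=0$. Then, for each $n$, the infimum over $h$ of the left side is zero. By \eqref{Qbound}, with constants independent of $n$ and $h$,
\[
e^{Y_p}\ge cA^{-2|p|}e^{pS_n(0)-n\gamma(p)}>0,\qquad|Y_p'|\ge\big(|S_n(0)-n\gamma'(p)|-2\log A-C\big)_+ .
\]
These lower bounds do not involve $h$. Hence $|S_n(0)-n\gamma'(p)|\le2\log A+C$ a.s., for every $n$. It follows that $\gamma(q)=\lim n^{-1}\log\E e^{qS_n(0)}=q\gamma'(p)$ for all $q$. This contradicts $\gamma(1)=0<\gamma(2)$, and part (3) is proved.

\medskip\noindent
\emph{Step 3: The prefactor.} Let $\Phi_t(\mu,\nu)=e^{-\gamma(p)t}\E[Z_t(\mu,\nu)^p]$, and suppose first that $\mu,\nu$ are probability measures. Write $t\ge2$ as $1+n+s$ with $s\in[1,2)$, and set
\[
h_\mu=\log Z_1(\mu,\cdot),\qquad\chi_{s,\nu}(h)=|e^h|^{-p}\,\E[Z_s(e^h,\nu)^p].
\]
By \eqref{short}, $\chi_{s,\nu}\asymp1$. By monotonicity in $h$ of $Z_s(e^h,\nu)$, the function $\log\chi_{s,\nu}$ is $2|p|$-Lipschitz. So the functions $\chi_{s,\nu}$ form a bounded subset of $\cB$. Lemma \ref{lem:Z}(iii) and Theorem \ref{thm:gap} give
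\[
\Phi_t(\mu,\nu)=e^{-\gamma(p)t}\,\E\big[|e^{h_\mu}|^p\,T_p^n\chi_{s,\nu}(h_\mu)\big]=\psi(\mu)\,e^{-\gamma(p)(1+s)}\ell(\chi_{s,\nu})+O(r^n),
\]
where $\psi(\mu)=\E\hat f_p(h_\mu)\asymp1$. Since $\Phi_t$ is symmetric, so is its limit as $n\to\infty$ with $s$ fixed. Using homogeneity, we conclude that for all finite $\mu,\nu$,
\[
\Phi_t(\mu,\nu)=c(t)\psi(\mu)\psi(\nu)+O\big(r^t|\mu|^p|\nu|^p\big).
\]
Here $c$ has period one, and $c\asymp1$ by Theorem \ref{thm:match}.

It remains to show that $c$ is constant. For $t'>0$ we have
\[
\Phi_{t+t'}(m,m)=e^{-\gamma(p)t'}\,\E\,\Phi_t\big(Z_{t'}(m,\cdot),m\big).
\]
Replace $t$ by $t+n$ and let $n\to\infty$. This shows that the ratio $c(t+t')/c(t)$ does not depend on $t$. Its $j$-th power is then $c(t+jt')/c(t)\asymp1$, so the ratio equals one. Part (4) follows with $\psi_p=\sqrt c\,\psi$.

\medskip\noindent
\emph{Step 4: Limit theorems.} Convexity gives $\gamma'(0)\le2\gamma(1/2)<0$. For $\xi\in\R$, Theorem \ref{thm:main}(1) with $p=\xi/\sqrt t$ gives
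\[
\log\E\exp\Big(\xi\,\frac{\log u(t,x)-\gamma'(0)t}{\sqrt t}\Big)=t\big(\gamma(p)-p\gamma'(0)\big)+O(t^{-1/2})\longrightarrow\frac{\gamma''(0)\xi^2}2 .
\]
This proves the central limit theorem. Since $\gamma$ is finite and differentiable on all of $\R$, the large deviation principle follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ98}. \qed

\section{The Exponent for the Noise $W_{\alpha,\rho}$}\label{sec:geom}

In this section $\G=\G_{\alpha,\rho}$.

\subsection{Small $\beta$: proof of Theorem \ref{thm:geom}(1)}

The noise $W_{\alpha,\rho}$ is the sum of $W_{\alpha,0}$ and an independent spatially constant noise of variance $\rho/m_0$ per unit time. By \eqref{FK}, the latter multiplies the solution by an independent geometric Brownian motion of mean one. This adds exactly $\frac12p(p-1)\beta^2\rho/m_0$ to $\gamma(p)$. We may therefore assume $\rho=0$, so that constants are null in $\cH$.

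Let $T=\beta^{-1/2}$, and let $\mu$ be a probability measure. The following estimates are uniform in $\mu$ as $\beta\downarrow0$. With $\theta=1/T$, \eqref{Inorm} gives $\|\cI\|\le C_q\beta^{3/4}$. In particular, the constant $K$ in Lemma \ref{lem:neg} at time $T$ stays bounded, and so do all negative moments of $U_T^\mu$. Also $J_0(T,\cdot)-1/m_0=O(e^{-\lambda_1T/2})$. Put $v=\cI J_0(T,\cdot)$. The series for $u$ now shows that, in every $L^q(\Omega)$ and for each fixed real $p'$,
\[
(U_T^\mu)^{p'}-1=O(\beta^{3/4}),\qquad\|v\|_\cH=O(\beta^{3/4}),\qquad\|u(T,\cdot)-v\|_\cH=O(\beta^{3/2}).
\]
Consequently
\begin{equation}\label{weak}
\E[(U_T^\mu)^p]=1+o(1),\qquad\E\big[(U_T^\mu)^{p-2}\|u(T,\cdot)\|_\cH^2\big]=\E\|v\|_\cH^2+O(\beta^{9/4}).
\end{equation}

By the It\^o isometry,
\[
\beta^{-2}\,\E\|v\|_\cH^2=\int_0^Tds\iint\G^{T-s}(z,z')J_0(s,z)J_0(s,z')\,\G(dz,dz'),
\]
where $\G^r=\sum_{n\ge1}\lambda_n^{-\alpha}e^{-\lambda_nr}\phi_n\otimes\phi_n$. We have $|\G^r|\le k(r)$ for all $r$, and $|\G^r|\le Ce^{-\lambda_1r}$ for $r\ge1$. The times $s\le T/2$ therefore contribute at most $Ce^{-\lambda_1T/2}\int_0^Tk(s)ds$, which tends to zero. For $s\ge T/2$, $J_0(s,\cdot)$ tends uniformly to $1/m_0$. Hence
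\begin{equation}\label{zeta}
\beta^{-2}\,\E\|v\|_\cH^2\longrightarrow\frac1{m_0^2}\int_0^\infty\sum_{n\ge1}\lambda_n^{-2\alpha}e^{-\lambda_nr}dr=\frac{\zeta_M(2\alpha+1)}{m_0^2}<\infty .
\end{equation}

Now start the equation from $m$, and let $y(t)=\E[(U_t^m)^p]$. The continuous martingale \eqref{mass} is nonnegative and a.s.\ positive at each fixed time, so it never vanishes. All its moments are locally bounded. It\^o's formula gives, for a.e.\ $t$,
\[
y'(t)=\tfrac12p(p-1)\beta^2\,\E\big[(U_t^m)^{p-2}\|u(t,\cdot)\|_\cH^2\big].
\]
For $t>T$, condition at time $t-T$ in both $y(t)$ and $y'(t)$. Apply \eqref{weak} and \eqref{zeta} to the probability measure $u(t-T,\cdot)/U^m_{t-T}$. We obtain
\[
\frac{y'(t)}{y(t)}=\frac{p(p-1)}2\,\beta^4\Big(\frac{\zeta_M(2\alpha+1)}{m_0^2}+o(1)\Big),
\]
uniformly in $t>T$. Since $\gamma(p)=\lim t^{-1}\log y(t)$, the result follows. \qed

\subsection{Large $p$: proof of Theorem \ref{thm:geom}(2)}

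Here $0<\sigma<2\wedge d$, and $\cS$ is finite by the Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg inequalities. Since $\gamma$ is increasing on $[1,\infty)$, it suffices to consider integers $p=n$. Elementary calculus gives
\begin{equation}\label{calc}
\frac n2\sup_{E\ge0}\big\{n\beta^2\cS E^{\sigma/2}-E\big\}=\frac{2-\sigma}{2\sigma}\Big(\frac{\sigma\cS\beta^2}2\Big)^{\frac2{2-\sigma}}n^{\frac{4-\sigma}{2-\sigma}}.
\end{equation}
We show that $\gamma(n)$ is asymptotic to this quantity.

\medskip\noindent
\emph{Step 1: A variational formula.} For $a\in(0,1]$, define $\G_{>a}$ by restricting the integral in \eqref{Galpha} to $r>a$. Both $\G_{>a}$ and $\G-\G_{>a}$ are nonnegative definite. The first is continuous and bounded by $Ca^{-\sigma/2}$.

Fix $\omega\in(\sigma,2\wedge d)$. For $r\le1$, the bound $P_r\le Cr^{-d/2}$ and the Gagliardo--Nirenberg inequality give
\[
P_r(g^2)\le Cr^{-\frac{d-\omega}2}\|g^2\|_{L^{d/(d-\omega)}}\le Cr^{-\frac{d-\omega}2}\|g\|_{H^1}^\omega\|g\|_{L^2}^{2-\omega}.
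\]
Integrating in $r$, we obtain
\begin{equation}\label{form}
\sup_y\int|\G-\G_{>a}|(x,y)\,g(x)^2dx\le Ca^{\frac{\omega-\sigma}2}\|g\|_{H^1}^\omega\|g\|_{L^2}^{2-\omega}.
\end{equation}
The same bound holds after smoothing the kernel by $P_\eps\otimes P_\eps$, which replaces $P_r$ by $P_{r+2\eps}$. Thus the potential $\G(x_1,x_2)$ is infinitesimally form bounded on $H^1(M^n)$, and $\G^\eps(x_1,x_2)$ converges to it in the norm of quadratic forms on $H^1(M^n)$.

Let $\gamma^\eps$ be the exponent for $W^\eps$. By \eqref{FK}, $\gamma^\eps(n)$ is the top eigenvalue of $\frac12\sum_i\Delta_i+\beta^2\sum_{i<j}\G^\eps(x_i,x_j)$ on $M^n$. Its eigenfunction is smooth, positive and symmetric. The constants in Theorem \ref{thm:match} are uniform in $\eps$, and moments at fixed times converge. Hence $\gamma^\eps(n)\to\gamma(n)$, and
\begin{equation}\label{var}
\gamma(n)=\frac n2\sup_\Psi\Big\{(n-1)\beta^2\int_{M^n}\G(x_1,x_2)\Psi^2-\int_{M^n}|\nabla_1\Psi|^2\Big\}.
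\end{equation}
Here $\Psi$ is smooth and symmetric with $\int\Psi^2=1$. The supremum is unchanged if we require $\Psi>0$.

\medskip\noindent
\emph{Step 2: The lower bound.} As $r$ and $\dd(x,y)$ tend to zero, $P_r(x,y)\sim(2\pi r)^{-d/2}e^{-\dd(x,y)^2/2r}$ uniformly \cite[Theorem 5.1.1]{Hsu02}. Inserting this in \eqref{Galpha} gives
\begin{equation}\label{diag}
\G(x,y)\sim\frac{\Gamma(\sigma/2)}{4^\alpha\pi^{d/2}\Gamma(\alpha)}\,\dd(x,y)^{-\sigma}\qquad\text{uniformly as }\dd(x,y)\to0 .
\end{equation}
Take $g\in C_c^\infty(\R^d)$ nearly optimal for $\cS$. Rescale it so that $\|g\|_{L^2}=1$ and $\|\nabla g\|_{L^2}^2$ is the maximizer $E$ in \eqref{calc}. As $n\to\infty$, its support shrinks to a point. Transfer it to $M$ by normal coordinates, renormalize, and take $\Psi=g^{\otimes n}$ in \eqref{var}. By \eqref{diag}, this gives the required lower bound.

\medskip\noindent
\emph{Step 3: A sharp inequality on $M$.} We claim that for each $\eta>0$,
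\begin{equation}\label{GN}
\|g^2\|_\cH^2\le(\cS+\eta)\|\nabla g\|_{L^2}^\sigma+C_\eta\qquad\text{for smooth $g$ with }\|g\|_{L^2}=1 .
\end{equation}
By \eqref{diag}, every smooth $f$ supported in a sufficiently small ball satisfies $\|f^2\|_\cH^2\le(\cS+\eta/2)\|\nabla f\|_{L^2}^\sigma\|f\|_{L^2}^{4-\sigma}$. Choose finitely many smooth $\chi_j$, supported in such balls, with $\sum\chi_j^4=1$. Then
\[
1-\sum_j\chi_j(x)^2\chi_j(y)^2=\tfrac12\sum_j\big(\chi_j(x)^2-\chi_j(y)^2\big)^2\le C_\eta\,\dd(x,y)^2,
\]
and $\dd^2\G$ is bounded. Put $a_j=\|\nabla(\chi_jg)\|_{L^2}^2$ and $b_j=\|\chi_jg\|_{L^2}^2$. H\"older's inequality gives
\[
\|g^2\|_\cH^2\le C_\eta+(\cS+\tfrac\eta2)\sum_ja_j^{\sigma/2}b_j^{2-\sigma/2}\le C_\eta+(\cS+\tfrac\eta2)\|(a_j)\|_{\ell^2}^{\sigma/2}\|(b_j)\|_{\ell^2}^{2-\sigma/2}.
\]
By Minkowski's inequality, $\|(b_j)\|_{\ell^2}\le1$, and $\|(a_j)\|_{\ell^2}\le(1+\eta')\|\nabla g\|_{L^2}^2+C_{\eta,\eta'}$ for any $\eta'>0$. This proves \eqref{GN}.

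\medskip\noindent
\emph{Step 4: The upper bound.} We use a variant of L\'evy-Leblond's mean-field argument \cite{LL69}; see also \cite{Lew15}. Let $\Psi>0$ be as in \eqref{var}, and let $(X_1,\dots,X_n)$ have density $\Psi^2$. Let $g^2$, with $g>0$, be the conditional density of $X_1$ given the other coordinates. Put
\[
E=\E\|\nabla g\|_{L^2}^2=\int|\nabla_1\Psi|^2,\qquad V=\E\,\G_{>a}(X_1,X_2).
\]
Apply the nonnegative definiteness of $\G_{>a}$ to the signed measure $g^2-\frac1{n-1}\sum_{j\ge2}\delta_{X_j}$, and take expectations. Since $\G-\G_{>a}$ is also nonnegative definite,
\[
0\le\E\|g^2\|_\cH^2-2V+\frac{n-2}{n-1}V+\frac{Ca^{-\sigma/2}}{n-1}.
\]
Hence $V\le\E\|g^2\|_\cH^2+Ca^{-\sigma/2}/n$. Combining this with \eqref{GN}, \eqref{form} and Jensen's inequality gives
\[
\E\,\G(X_1,X_2)\le(\cS+\eta)E^{\sigma/2}+C_\eta+Cn^{-1}a^{-\sigma/2}+Ca^{\frac{\omega-\sigma}2}(1+E)^{\omega/2}.
\]
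Choose $a=n^{-2/\omega}(1+E)^{-1}$. Each of the last two terms becomes $Cn^{\sigma/\omega-1}(1+E)^{\sigma/2}$. Since $\sigma<\omega$, for large $n$ and all $\Psi$ we get
\[
\E\,\G(X_1,X_2)\le(\cS+2\eta)E^{\sigma/2}+C_\eta .
\]
By \eqref{var}, $\gamma(n)$ is at most \eqref{calc} with $\cS+2\eta$ in place of $\cS$, plus $C_\eta\beta^2n^2$. The last term is of lower order, because $(4-\sigma)/(2-\sigma)>2$. Letting $n\to\infty$ and then $\eta\to0$ completes the proof. \qed

\end{document}
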